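# Connected economical metric spaces from one formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banakh, Vovk and Wójcik proved that every connected first countable space is the image of a nonseparably connected complete metric space under a continuous monotone hereditarily quotient map. We give a short self-contained proof, in which the space is a closed subset of $c_0(\Gamma)$ defined by one formula. The same proof gives their stronger versions, for economical metrics and for sequential spaces. A small addition shows that a nontrivial nonseparably connected complete metric space exists in ZF.

## 1. Introduction

A space is *nonseparably connected* if it is connected and all its nonempty connected separable subspaces are singletons. A metric $d$ is *economical* if $|d(A\times A)|\le \operatorname{dens}(A)$ for every infinite subset $A$. A map is *monotone* if its fibres are connected.

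### Previous results

Nonseparably connected metric spaces were constructed by Pol [6], Simon [8], and Morayne and Wójcik [5]. None of these spaces is completely metrizable. The first complete example is due to Banakh, Vovk and Wójcik [1]. They proved the theorem quoted in the abstract in [2], and treated sequential spaces in [3]. The following statement combines their results.

**Theorem A** ([2, Theorem 5.3], [3, Theorem 1.1]). *Every sequential space $X$, and in particular every weakly first countable space, is the image of a complete economical metric space $Z$ under a continuous monotone quotient map. If $X$ is first countable, the map can be taken hereditarily quotient. If $X$ is connected, then $Z$ is nonseparably connected.*

The proofs known to me all follow one plan:

1. Replace the topology by a generalized distance function.
2. Build a metric graph, the *cobweb*, over the resulting space.
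3. Build the cobweb over that cobweb, and so on.
4. Pass to the inverse limit.

In [1] and [2], connectedness of the limit is imported from Puzio [7]. In [2], so are the monotonicity and the hereditary quotient property of the limit projection. In [3], a further functor, the sequential decomposition, precedes the iterated cobweb.

### What is new

We deduce Theorem A from the following statement, which makes no assumption on $X$.

**Theorem B.** *For every topological space $X$ there are a set $\Gamma$, a subset $Z$ of the Banach space $c_0(\Gamma)$, and a surjection $\pi\colon Z\to X$ such that:*

1. *$Z$ is closed and $\pi$ is continuous;*
2. *the norm metric on $Z$ is economical;*
3. *convergent sequences lift: if $a_k\to a$ in $X$, there are $z_k\to z$ in $Z$ with $\pi(z_k)=a_k$ and $\pi(z)=a$;*
4. *the fibres of $\pi$ are connected.*

The simplification rests on one observation. Each level of the construction needs to record only one real number from the previous level, rather than a point of the whole previous space. All levels after the first can then be identical, and $Z$ can be written down at once. It consists of vectors whose coordinate values can be read from their supports, so economy is a matter of counting supports. One explicit lifting formula gives both the quotient properties and the connectedness.

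The proof needs no distance spaces, path metrics, tower of spaces or theorems on inverse limits. Its only outside inputs are the completeness of $c_0(\Gamma)$, the connectedness of intervals, and elementary cardinal arithmetic. Sections 2–4 contain the whole proof.

Section 5 is a by-product and is not needed for Theorem A. It answers the question of whether such spaces exist without the axiom of choice ([5, Problem 1], [2, Problem 8.1]). I know of no earlier answer.

Some ideas are borrowed. Segments that stop just short of a vertex, used on infinitely many levels, come from the cobweb of [1, 2]. Indexing by all convergent sequences goes back to Franklin [4] and is also used in [3]. The nested-set argument that ends Step 4 is of a kind familiar from inverse limits.

## 2. The construction

Let $S=\{0\}\cup\{1,\frac12,\frac13,\dots\}\subset[0,1]$. Put $X_0=X$ and $X_n=[0,1]$ for $n\ge1$. Let $Y_n$ be the set of continuous maps $y\colon S\to X_n$. Such a map is just a convergent sequence $y(1/k)$ together with a limit $y(0)$.

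Let $\Gamma$ be the disjoint union of the sets $X_0,Y_0,X_1,Y_1,\dots$. Recall that $c_0(\Gamma)$ consists of the functions $z\colon\Gamma\to\mathbb R$ for which $\{\gamma:|z(\gamma)|>\varepsilon\}$ is finite for every $\varepsilon>0$. It carries the maximum norm. Write $e_n(x)$ and $f_n(y)$ for the unit vectors at $x\in X_n$ and $y\in Y_n$.

A *code* is a sequence $(x_0,y_0,x_1,y_1,\dots)$, with $x_n\in X_n$ and $y_n\in Y_n$, such that for every $n\ge0$

$$x_n=y_n(s)\quad\text{for some }s\in S\text{ with }s\le x_{n+1}.\tag{1}$$

The *vector* of this code is

$$z=\sum_{n\ge0}2^{-n}\Bigl(x_{n+1}\,e_n(x_n)+(1-x_{n+1})\,f_n(y_n)\Bigr)\in c_0(\Gamma).\tag{2}$$

**Let $Z$ be the set of vectors of all codes, and put $\pi(z)=x_0$.**

The map $\pi$ is well defined, because every $x_n$ can be read from the support of $z$:

> **(R)** If $x_{n+1}>0$, then $x_n$ is the only element of $X_n$ in the support of $z$. If $x_{n+1}=0$, then the support misses $X_n$, its only element in $Y_n$ is $y_n$, and $x_n=y_n(0)$ by (1).

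A *word of level $n$* is a finite sequence $w=(x_0,y_0,\dots,y_{n-1},x_n)$ that satisfies (1) at all indices below $n$. Let $Z_w$ be the set of vectors of codes beginning with $w$. The word $w$ determines all terms of (2) with index below $n$, so

$$\operatorname{diam}Z_w\le2^{-n}.\tag{3}$$

For words of level $0$ we have $Z_{(x)}=\pi^{-1}(x)$.

## 3. Proof of Theorem B

### Step 1. $Z$ is closed and $\pi$ is continuous

Let $z^k\in Z$ have codes $(x^k_0,y^k_0,\dots)$, and suppose $z^k\to z$ in $c_0(\Gamma)$. Fix $n$. The numbers $x^k_{n+1}=2^n\bigl\|z^k|_{X_n}\bigr\|$ converge to some $t_n\in[0,1]$.

If $x^k_n\ne x^l_n$, then $\|z^k-z^l\|\ge2^{-n}x^k_{n+1}$. So if $t_n>0$, then $x_n^k$ has a constant value $x_n$ for large $k$. Likewise, if $t_n<1$, then $y^k_n$ has a constant value $y_n$ for large $k$. If $t_n=0$, put $x_n=y_n(0)$. If $t_n=1$, let $y_n$ be the constant map with value $x_n$.

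In every case $x^k_n\to x_n$. For $t_n=0$ this follows from (1) and the continuity of $y_n$ at $0$. Since this holds for all $n$, we get $t_n=x_{n+1}$.

The sequence $(x_0,y_0,\dots)$ satisfies (1). Indeed, if $t_n\in\{0,1\}$, take $s=0$. Otherwise, for large $k$ we have $x_n=y_n(s_k)$ with $s_k\le x^k_{n+1}$. As $S$ has only finitely many points above $t_n$, eventually $s_k\le t_n$.

Finally, each unit vector in the expansion (2) of $z^k$ either is eventually constant or has coefficient tending to $0$. So the vector of the code $(x_0,y_0,\dots)$ is the coordinatewise limit of $z^k$, which is $z$. Hence $z\in Z$ and $\pi(z^k)=x_0^k\to x_0=\pi(z)$.

### Step 2. The metric is economical

Let $A\subset Z$ be infinite, and let $D$ be dense in $A$ with $|D|=\kappa=\operatorname{dens}(A)\ge\aleph_0$. Supports are countable, and a coordinate that vanishes on $D$ vanishes on $A$. So the supports of all points of $A$ lie in one set of size at most $\kappa$.

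By (R), at most $\kappa$ numbers occur as entries $x_n$, $n\ge1$, in codes of points of $A$. By (2), at most $\kappa$ numbers occur as coordinates of points of $A$. The norm is a maximum, so every distance in $A$ is a difference of two such coordinates. Thus there are at most $\kappa$ distances.

### Step 3. Convergent sequences lift

We prove this at every level.

> **(L)** Let $h\in Y_n$, and suppose that $w_s=(x_0,y_0,\dots,y_{n-1},h(s))$ is a word for each $s\in S$. Then there are $z_s\in Z_{w_s}$ with $z_s\to z_0$ as $s\to0$.

Let $\iota\colon S\to[0,1]$ be the inclusion. The sequence

$$(x_0,y_0,\dots,y_{n-1},\ h(s),h,\ s,\iota,\ s,\iota,\ \dots)\tag{4}$$

satisfies (1). Let $z_s$ be its vector, and consider the terms of (2).

- The terms with index below $n-1$ do not depend on $s$.
- The term with index $n-1$, present if $n\ge1$, is an affine function of the real number $h(s)$.
- In a term with index $m\ge n$, the $e$-vector has coefficient $2^{-m}s$. The $f$-vector does not depend on $s$ and has coefficient $2^{-m}(1-s)$. So these terms differ from those of $z_0$ by at most $s$ in each coordinate.

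This proves (L). The case $n=0$ is assertion 3. Taking $h$ constant shows that every $Z_w$ is nonempty. In particular, $\pi$ is onto.

### Step 4. The fibres are connected

Fix $x\in X$ and a continuous map $c\colon Z_{(x)}\to\{0,1\}$. Call a word $w$ beginning with $x$ *split* if $c$ is not constant on $Z_w$.

*Claim. Every split word $w$ has a split extension $(w,y,t)$.*

Suppose not. Then for each word $(w,y,t)$, the map $c$ has a single value $c_y(t)$ on $Z_{(w,y,t)}$. By (1), the domain of $c_y$, when nonempty, is an interval containing $1$.

If $t_k\to t$ in this interval, (L) gives points of $Z_{(w,y,t_k)}$ converging to a point of $Z_{(w,y,t)}$. Hence $c_y(t_k)\to c_y(t)$. So $c_y$ is continuous, and therefore constantly equal to $c_y(1)$.

The set $Z_{(w,y,1)}$ does not depend on $y$, because the unit vector of $y$ has coefficient $0$ in (2). So all the values $c_y(t)$ agree. The sets $Z_{(w,y,t)}$ cover $Z_w$, so $w$ is not split. This proves the claim.

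If the word $(x)$ were split, the claim would give a code all of whose initial words are split. By (3), the map $c$ would take both values in every neighbourhood of the vector of this code. This contradicts continuity. So $c$ is constant, and $\pi^{-1}(x)$ is connected. $\qquad\blacksquare$

## 4. Proof of Theorem A

Take $Z$ and $\pi$ from Theorem B. The space $Z$ is complete because it is closed in $c_0(\Gamma)$.

*Quotient.* Let $X$ be sequential, and let $F\subset X$ have closed preimage. By lifting, $F$ contains all limits of its convergent sequences. So $F$ is closed.

This covers weakly first countable spaces. In such a space each point $x$ has decreasing sets $B_k(x)\ni x$, and a set is open exactly when it contains some $B_k(x)$ for each of its points $x$. If $F$ is not closed, there is $x\notin F$ such that every $B_k(x)$ meets $F$. Points $a_k\in F\cap B_k(x)$ then converge to $x$, so the space is sequential.

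*Hereditarily quotient.* Let $X$ be first countable, or merely Fréchet–Urysohn. Every subspace $B\subset X$ is sequential, so the same argument shows that $\pi^{-1}(B)\to B$ is quotient.

The equivalent definition used in [2] requires that $x\in\operatorname{Int}\pi(U)$ for every open $U\supset\pi^{-1}(x)$. This is just as direct. If it failed, a sequence outside $\pi(U)$ would converge to $x$, and its lift would have to enter $U$.

*Nonseparably connected.* Let $X$ be connected and sequential. A continuous map $Z\to\{0,1\}$ is constant on fibres. It therefore factors continuously through the quotient map $\pi$, and is constant. So $Z$ is connected.

If a connected set $A\subset Z$ contains points $a\ne b$, then the distance from $a$ takes every value in $[0,\|a-b\|]$ on $A$. Since the metric is economical, $\operatorname{dens}(A)\ge\mathfrak c$. So $A$ is not separable. $\qquad\blacksquare$

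**Remark.** Like the construction in [3], ours is a functor into metric spaces and non-expanding maps. A continuous map $g\colon X\to X'$ acts on codes by replacing $(x_0,y_0)$ with $(g(x_0),g\circ y_0)$. On vectors this does not increase distances. Indeed, for coordinate unit vectors $u,u'$ and $t,t'\ge0$, the norm $\|tu-t'u'\|$ equals $|t-t'|$ if $u=u'$, and $\max(t,t')$ otherwise.

## 5. A by-product: an example in ZF

**Theorem C (ZF).** *There is a nonseparably connected complete metric space with more than one point.*

*Proof.* Let $X=\{x\}$, so that $Z=Z_{(x)}$. The entry $x_1\in[0,1]$ of a code is arbitrary, so $Z$ has more than one point. We remove the uses of choice from Section 3.

A vector determines its code, apart from those $y_n$ for which $x_{n+1}=1$. Taking these $y_n$ constant gives a canonical code. So Step 1 needs no choice, and every Cauchy sequence in $Z$ converges in $Z$.

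A support meets each $X_n$ and each $Y_n$ in at most one point, so it has a canonical enumeration. Step 2 therefore shows, without choice, that a separable subset of $Z$ has only countably many distances. Nondegenerate intervals are uncountable in ZF, so a connected separable subset has at most one point.

Step 3 is an explicit formula. It remains to replace the claim in Step 4 by a definite rule.

Let $c\colon Z\to\{0,1\}$ be continuous. For a word $w$ of level $n$, continue $w$ to a code by taking $x_m=1$ for $m>n$ and $y_m$ constantly equal to $x_m$ for $m\ge n$. Let $p(w)\in Z_w$ be its vector. Note that $p(w,y,1)=p(w)$ for every word $(w,y,1)$. Call $z\in Z_w$ a *witness* for $w$ if $c(z)\ne c(p(w))$. A word is split exactly when it has a witness.

Given $w$ and a witness $z$, we produce an extension of $w$ together with a witness for it. Let $y$ and $t$ be the entries $y_n$ and $x_{n+1}$ of the canonical code of $z$, so that $z\in Z_{(w,y,t)}$. Put $g(r)=c(p(w,y,r))$ for $r\in[t,1]$.

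If $g(t)\ne c(z)$, output $(w,y,t)$ with the witness $z$.

Otherwise $g(t)\ne g(1)$. Bisect $[t,1]$ repeatedly, always keeping the unique half on whose endpoints $g$ differs. These intervals shrink to a point $r$. Exactly one of the two sequences of endpoints, call it $(r_k)$, satisfies $g(r_k)\ne g(r)$ for all $k$. Formula (4) gives points $u_k\in Z_{(w,y,r_k)}$ converging to a point $u\in Z_{(w,y,r)}$.

- If $c(u)\ne g(r)$, output $(w,y,r)$ with the witness $u$.
- If $c(u)=g(r)$, take the least $k$ with $c(u_k)=c(u)$. Then $c(u_k)\ne g(r_k)$, and we output $(w,y,r_k)$ with the witness $u_k$.

If $c$ is not constant, fix one witness for $(x)$ and iterate this rule. Ordinary recursion gives a code all of whose initial words are split. As in Step 4, this contradicts the continuity of $c$. So $Z$ is connected. $\qquad\blacksquare$
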